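\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{define}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\n}{\nabla}
\newcommand{\dk}{\partial^{\leq k}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Growth of Sobolev norms for small irrotational solutions of the Euler-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
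We prove that the rest state of the Euler-Korteweg system on the whole space is unstable in high Sobolev norms whenever $\rho K(\rho)$ has a nonzero derivative at the reference density, for instance when the capillarity $K$ is constant. In dimension three we construct global smooth irrotational solutions, initially as small as one wishes in any given Sobolev norm, whose $H^s$ norms exceed $t^{(s-s_0)/2}$ along a sequence of times. Spatial localization therefore cannot be removed from the small data theory. In every dimension $d\geq 2$, unbounded orbits are generic in high Sobolev spaces. The growth is caused by a small sound wave which traps a wave packet and accelerates it.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Lorsque $\rho K(\rho)$ a une d\'eriv\'ee non nulle en la densit\'e de r\'ef\'erence, on construit en dimension trois des solutions globales, lisses et irrotationnelles du syst\`eme d'Euler-Korteweg, de donn\'ees arbitrairement petites, dont les normes de Sobolev croissent au moins polynomialement le long d'une suite de temps. En toute dimension $d\geq 2$, les orbites non born\'ees sont g\'en\'eriques dans les espaces de Sobolev d'indice \'elev\'e.
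\end{abstract}

\tableofcontents

\section{Introduction}
An inviscid compressible fluid with internal capillarity obeys the Euler-Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t u+u\cdot\n u+\n g(\rho)=\n\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\n\rho|^2\big),
\end{array}\right.
\qquad x\in\R^d.
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity, and $K>0$, $g$ are smooth on $(0,\infty)$. We consider irrotational flows $u=\n\phi$ which tend at infinity to a rest state $(\rho_0,0)$, with $g(\rho_0)=0$ and $g'(\rho_0)>0$. They conserve the energy
\begin{equation}\label{energy}
\int_{\R^d}\frac{\rho|\n\phi|^2+K(\rho)|\n\rho|^2}{2}+G(\rho)\,dx,\qquad G(\rho)=\int_{\rho_0}^\rho g,
\end{equation}
which controls $(\rho-\rho_0,u)$ in $H^1\times L^2$ while $\rho$ stays near $\rho_0$. This paper is about the higher norms.

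Let $\cH^s$ be the set of $(\rho,u)$ such that $\inf\rho>0$, $\operatorname{curl}u=0$ and $(\rho-\rho_0,u)\in H^s\times H^{s-1}$, with the distance given by this norm, and let $\cH^\infty=\cap_s\cH^s$. Benzoni-Gavage, Danchin and Descombes \cite{BDD} proved local well-posedness in $\cH^s$ for $s>d/2+2$: there is a unique solution on a maximal interval $[0,T^*)$, it depends continuously on the data, and it persists as long as its norm is bounded and $\rho$ stays in a compact subset of $(0,\infty)$.

\paragraph{The long time behaviour of small solutions}
When $\rho K(\rho)$ is constant, the Madelung transform turns \eqref{EK} into a semilinear Schr\"odinger equation, the model case being the Gross-Pitaevskii equation. For the latter, Gustafson, Nakanishi and Tsai proved scattering for small data in Sobolev spaces if $d\geq4$ \cite{GNT1}, and in weighted spaces if $d=3$ \cite{GNT2}. Guo, Hani and Nakanishi \cite{GHN} replaced the weight by angular regularity.

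For general $K$ and $d\geq 3$, Audiard and Haspot \cite{AH} obtained global existence and scattering for irrotational data that are small both in a high Sobolev norm and in a norm measuring spatial localization. Lower bounds on the lifespan are given in \cite{Aud2,KTY}, and a final state problem is solved in \cite{Song}.

Audiard \cite{Aud} asked how far the analogy with the Schr\"odinger equation extends to nonlinear phenomena. In dimension two he constructed arbitrarily small traveling waves under the condition $\Gamma:=3+\rho_0g''(\rho_0)/g'(\rho_0)\neq0$. He contrasted them with the dispersion of small solutions in higher dimension, and suggested that small solutions should scatter when $\Gamma=0$. One is led to ask whether traveling waves are the only obstruction, so that small data in $\cH^s$ scatter in their absence. We show that the answer is negative in every dimension $d\geq2$, because of a mechanism with no semilinear counterpart.

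\subparagraph{Some results on the growth of Sobolev norms}
The existence of unbounded Sobolev orbits for Hamiltonian equations is a problem raised by Bourgain \cite{Bou}. For the cubic Schr\"odinger equation, arbitrarily large finite growth on $\mathbb T^2$ is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and unbounded orbits on $\R\times\mathbb T^2$ to Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}. G\'erard and Grellier \cite{GG} proved generic growth for the integrable Szeg\H o equation. Maspero and Murgante \cite{MM} obtained finite growth by a quasilinear mechanism, for a model equation on the circle. In these works a compact direction limits dispersion. We are not aware of an earlier example of unbounded orbits near the rest state for irrotational solutions of \eqref{EK}.

\subparagraph{Main results and rescaling}
Our only assumptions are
\begin{equation}\label{hyp}
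g'(\rho_0)>0,\qquad K(\rho_0)+\rho_0K'(\rho_0)\neq0 .
\end{equation}
The second one holds for every power law $K=\kappa\rho^m$ except the quantum law $m=-1$.

\begin{theo}\label{main}
Let $d=3$ and assume \eqref{hyp}. There is $s_0$, depending only on $K,g,\rho_0$, with the following property. For any $N$ and $\varepsilon>0$, \eqref{EK} has a global solution $(\rho,u)\in C([0,\infty),\cH^\infty)$ such that
\begin{gather*}
\|(\rho-\rho_0,u)(0)\|_{H^N\times H^{N-1}}+\sup_{t\geq0}\|(\rho-\rho_0,u)(t)\|_{H^6\times H^5}\leq\varepsilon,\\
\forall\,s\geq s_0,\qquad\limsup_{t\to\infty}\ t^{-(s-s_0)/2}\,\|(\rho-\rho_0,u)(t)\|_{H^s\times H^{s-1}}=\infty .
\end{gather*}
\end{theo}

Note that $s_0$ does not depend on $N$, so no amount of smallness or regularity prevents the growth.

\begin{theo}\label{generic}
Let $d\geq2$ and assume \eqref{hyp}. There is $s_0$ such that for any $s\geq s_0$, the data whose solution satisfies
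\begin{equation}\label{unb}
\sup_{0\leq t<T^*}\|(\rho-\rho_0,u)(t)\|_{H^s\times H^{s-1}}=\infty
\end{equation}
form a dense $G_\delta$ subset of $\cH^s$. If $d=3$, the smooth data with this property form a dense $G_\delta$ subset of $\cH^\infty$.
\end{theo}

\begin{rmq}
In particular, under \eqref{hyp} small data scattering in $\cH^s$ fails in dimension two even if $\Gamma=0$, and the traveling waves of \cite{Aud} are unstable in $\cH^s$. For $d\geq4$ the conclusion is opposite to that of \cite{GNT1} for the Gross-Pitaevskii equation, although the linearized equations are the same.
\end{rmq}
\begin{rmq}
The index $s_0$ is large, and we prove nothing about norms close to the energy. In theorem \ref{generic}, unlike theorem \ref{main}, we do not exclude that $T^*<\infty$.
\end{rmq}

After a change of units we may assume $\rho_0=K(1)=g'(1)=1$. For $U=(r,\phi)$, $r=\rho-1$, the system becomes
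\begin{equation}\label{eqU}
\partial_tU=LU+\cN(U),\qquad LU=(-\Delta\phi,\Delta r-r),\qquad\cN(U)=(-\dv(r\n\phi),n(U)),
\end{equation}
where $n(U)=(K-1)\Delta r+\frac12K'|\n r|^2-\frac12|\n\phi|^2+r-g$ is at least quadratic. We set $a=\sqrt{\rho K}$, so that \eqref{hyp} means $\alpha:=\frac{da}{d\rho}(1)\neq0$.

\subparagraph{Idea of proof}
High frequency perturbations of a solution follow the rays of the symbol $a(t,x)|\xi|^2$, along which $\frac{d}{dt}(a|\xi|^2)=\partial_ta\,|\xi|^2$. A packet thus reaches the frequency $\mu=t^\gamma$ if it stays at a point where $\partial_ta\simeq2\gamma/t$. This point moves at the highly supersonic speed $2\mu$. It can nevertheless be the \emph{focus} of a sound wave of frequency one, which converges on each point of the $x_1$ axis just when the packet gets there. The amplitude at the focus is $1/t$, so the energy of this driving wave is about $\int t^{-2}\mu\,dt$. It is small if $\gamma<1$ and the process starts late. The same wave acts on the packet as a potential well of depth $\mu^2/t$, which confines it if $\gamma>1/2$. We take $\gamma=8/15$.

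This is the design of a linear accelerator. The longitudinal confinement is the phase stability of Veksler and McMillan, and converging conical waves were proposed for inverse Cherenkov acceleration in \cite{FP}. The packet is a Gaussian beam in the spirit of \cite{Ral}.

The main difficulty is that the driving wave is large in weighted norms, yet must be controlled for all times and be extremely accurate near the packet. We construct it backward from a very large time, and we cancel the errors on the axis by further converging waves. Beyond that time a weighted argument applies. Theorem \ref{main} follows by repeating the construction on top of the previous solution, a scheme due to Hani \cite{Hani}.

\subparagraph{Plan of the paper}
Section \ref{secen} contains an energy estimate and the statement of an existence result for large times. The driving wave is built in section \ref{secdr} and the packet in section \ref{secpk}. The theorems are proved in section \ref{secpf}. Appendix \ref{appA} proves the large time result, and appendix \ref{appB} adapts the construction to the other dimensions.

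\subparagraph{Notations}
We write $x=(x_1,x')$, $\jb x=\sqrt{1+|x|^2}$, and $P_\lambda$ for the dyadic frequency projections. The symbol $\dk$ stands for all \emph{space-time} derivatives of order at most $k$. Let $S(t)=e^{tL}$, $\omega(\xi)=|\xi|\jb\xi$ and $H=|\n|\jb\n$. To $U$ we associate
\[
DU=(r,\n\phi),\qquad v=\jb\n r+i|\n|\phi,
\]
so that $S(t)$ acts on $v$ as $e^{-itH}$. We use the norms
\[
\|U\|_s^2=\|v\|_{L^2}^2+\||\n|^{s-1}v\|_{L^2}^2,\qquad|U|_{k,p}=\|DU\|_{W^{k,p}}.
\]
The first one is equivalent to the norm of $\cH^s$. If $d=3$ we normalize $\phi\in L^6$. From \cite[theorem 2.1]{GNT1}, for $2/p+d/q=d/2$, $p\geq2$, $q<\infty$,
\begin{equation}\label{disp}
\|e^{-itH}P_\lambda f\|_{L^\infty}\lesssim|t|^{-d/2}\min(1,\lambda)^{\frac{d-2}2}\|f\|_{L^1},\qquad\|e^{-itH}f\|_{L^pL^q}\lesssim\|f\|_{L^2}.
\end{equation}

\section{An energy estimate}\label{secen}
Following \cite{BDD}, let $\ell=\int_1^\rho\sqrt{K(s)/s}\,ds$ and $\psi=\ell+i\phi$. If $a$ and $g$ are seen as functions of $\ell$, \eqref{eqU} is equivalent to
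\begin{equation}\label{eqpsi}
i\partial_t\psi+a(\ell)\Delta\psi+\tfrac12\n\psi\cdot\n\psi=g(\ell).
\end{equation}
The next lemma uses the gauge of \cite{BDD,AH}.

\begin{lemma}\label{stab}
Let $k>d/2+3$ be even, $I$ a compact interval, and $U^a\in C^1(I,\cH^\infty)$ such that $|U^a|_{k+2,\infty}+1/\rho^a\leq B$. Set $F=\partial_tU^a-LU^a-\cN(U^a)$. There is $C=C(k,B)$ such that if $t_1\in I$, $U(t_1)\in\cH^\infty$ and
\[
\eta:=C\exp\Big(C\int_I|U^a|_{k+2,\infty}\Big)\Big(\|(U-U^a)(t_1)\|_k+\int_I\|F\|_k\Big)\leq\frac1{C(1+|I|)},
\]
then the solution $U$ of \eqref{eqU} exists in $C(I,\cH^\infty)$ and $\|U-U^a\|_k\leq\eta$ on $I$.

Moreover, any smooth solution with $\sup_I|U|_{2,\infty}+\int_I|U|_{2,\infty}\leq\epsilon\leq1/2$ satisfies $\|U(t)\|_k\leq(1+C_k\epsilon)\|U(t_1)\|_k$ on $I$.
\end{lemma}
\begin{proof}
Let $k=2j$, $w=\psi-\psi^a$, $w_j=\Delta^jw$ and $\beta=|U^a|_{k+2,\infty}+|U-U^a|_{2,\infty}$. As long as $\beta$ and $1/\rho$ are bounded, the Leibniz rule and the Gagliardo-Nirenberg inequalities give
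\[
i\partial_tw_j+a\Delta w_j+(\n\ell+k\n a+i\n\phi)\cdot\n w_j-\re w_j=R,\qquad\|R\|_{L^2}\lesssim\beta\|U-U^a\|_k+\|F\|_k .
\]
For $\Theta=\rho a^{k-1}$ one has $a\Delta+(\n\ell+k\n a)\cdot\n=\Theta^{-1}\dv(\Theta a\n)$. Consider
\[
E=\int\Theta|w_j|^2+|\n\re w_{j-1}|^2+|\n w|^2+(\re w)^2\,dx\sim\|U-U^a\|_k^2 .
\]
The operator $\Theta^{-1}\dv(\Theta a\n)$ does not contribute to $E'$, and the transport term $\n\phi\cdot\n w_j$ contributes $O(\beta E)$ after an integration by parts. The quadratic terms with constant coefficients cancel, because $E$ with $\Theta=1$ is conserved by the linearization of \eqref{eqpsi} at $0$. Hence $|E'|\lesssim\beta E+\|F\|_k\sqrt E$.

Since $|U-U^a|_{2,\infty}\lesssim\|U-U^a\|_k$, Gronwall's lemma and a continuity argument give existence in $\cH^k$ and the first estimate. The same computation with $U^a=0$ is valid for all $k$. It gives the persistence of regularity, and also the second estimate, because then $E/\|U\|_k^2$ and its inverse are at most $1+C_k\epsilon$.
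\end{proof}

In the rest of this section $d=3$. We fix $\varepsilon_*>0$ so small that $\|U\|_6\leq2\varepsilon_*$ implies $|U|_{2,\infty}\leq1/2$ and $G(\rho)\sim r^2$. We set $\cM(U)=\|\jb x^2(r,\n r,\n\phi)\|_{L^2}$.

\begin{lemma}\label{poids}
A smooth solution with $\|U\|_6\leq2\varepsilon_*$ satisfies $\cM(U(t))\lesssim\cM(U(t_1))+|t-t_1|^2$.
\end{lemma}
\begin{proof}
The integrand $e$ of \eqref{energy} satisfies $\partial_te=\dv(\rho\,\partial_t\phi\n\phi+K\partial_t\rho\n\rho)$, and this flux is $O(e+\sqrt e\,|\n^2U|)$. Let $m=\|\jb x^2\sqrt e\|_{L^2}$. By the Cauchy-Schwarz inequality and an integration by parts, $\|\jb x\sqrt e\|_{L^2}^2+\|\jb x\n^2U\|_{L^2}^2\lesssim m\|U\|_3$. Thus $|(m^2)'|\lesssim m^{3/2}$. To justify the computation, replace $\jb x$ by $\jb x/\jb{\epsilon x}$ and let $\epsilon\to0$.
\end{proof}

We measure the localization of the profile $e^{itH}v$ with the norm
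\[
\|f\|_Z=\|f\|_{L^2}+\sup_{R>0}R^{5/4}\|f\|_{L^2(|x|\geq R)} .
\]
\begin{define}
The class $\cG$ consists of the solutions $U\in C([0,\infty),\cH^\infty)$ such that $\cM(U(0))<\infty$, $\sup_t\|U\|_6<\varepsilon_*$, and $\sup_t(\|U\|_k+\|e^{itH}v\|_Z)<\infty$ for every $k$.
\end{define}

The following result is proved in appendix \ref{appA}. The point of item 1 is that the $Z$ norm may be large, provided the time is much larger.

\begin{prop}\label{late}
There exist $\delta>0$, an even integer $k_0\geq6$ and $T_*$ such that:
\begin{enumerate}
\item Let $T\geq T_*$ and $U(T)\in\cH^\infty$ with $\cM(U(T))<\infty$, $\|U(T)\|_6<\varepsilon_*$ and $\|U(T)\|_{k_0}+\|e^{iTH}v(T)\|_Z\leq T^\delta$. Then the solution exists on $[T,\infty)$, $\|e^{itH}v\|_Z$ is bounded, and $|U(t)|_{2,\infty}\leq t^{-11/10}$.
\item If $U\in\cG$, then for all $k$ and $t\geq1$,
\[
t^{3/4}\|\dk DU(t)\|_{L^4}+t^{11/10}\|\dk DU(t)\|_{L^\infty}+\sup_{|x|\geq t^{3/2}}|x|\,|\dk U(t,x)|\lesssim1 .
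\]
\item For any function $U$ and any $t$, $\|e^{itH}v\|_Z\lesssim\jb t^{5/2}\|v\|_{L^2}^{1/6}(\cM(U)+\|U\|_{k_0})^{5/6}$.
\end{enumerate}
\end{prop}

\section{Construction of the driving wave}\label{secdr}
The packet will have frequency $\mu(t)e_1$ and position $X(t)e_1$, where
\[
\gamma=\frac8{15},\qquad\mu(t)=t^\gamma,\qquad X(t)=\frac{2t^{1+\gamma}}{1+\gamma},\qquad\tau=X^{-1}.
\]
For a function $w(t,x)$ and $x_1\geq1$, we set $w|_\Sigma(x)=w(\tau(x_1),x)$. When $\tau$ has no argument it means $\tau(x_1)$.

We fix a pair $\varphi_0$ of real Schwartz functions on $\R^{d-1}$, with Fourier support in $\{1\leq|\xi'|\leq2\}$, such that
\[
\varphi_0(x')=\frac{|x'|^2}\alpha\Big(1,-\frac\gamma{d-1}\Big)+O(|x'|^{200}).
\]
This only prescribes finitely many moments of $\widehat{\varphi_0}$, so it is possible. Let $L_\perp$ be the operator $L$ in the variables $x'$. Computing Taylor coefficients at the origin, we find that the first component $r_\perp$ of $e^{\sigma L_\perp}\varphi_0$ satisfies
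\begin{equation}\label{puits}
\alpha\,r_\perp(\sigma,x')=2\gamma\sigma+(d-1)\sigma^2+|x'|^2+O(|\sigma|^{70}+|x'|^{70}).
\end{equation}
The linear term will accelerate the packet and the quadratic terms will confine it.

Everything now depends on a parameter $T_0\to\infty$. Given $U^0\in\cG$ and $\kappa>1$, we set
\[
t_*=T_0^{1/100},\quad T_1=T_0^\kappa,\quad T_2=T_1^{20/\delta},\quad\mathcal T=\{x:\ T_0/2\leq\tau(x_1)\leq2T_1,\ |x'|\leq1\}.
\]
A quantity is \emph{negligible} if it is $O(T_0^{-M})$ for every $M$. Implicit constants may depend on $U^0$ and $\kappa$. Those which depend neither on them nor on $T_0$ are called \emph{absolute}.

\begin{prop}\label{driver}
Let $d=3$. For $T_0$ large there is a smooth function $U^a$ on $[t_*,T_2]\times\R^3$ such that, for each $k$:
\begin{enumerate}
\item $\|\dk(\partial_tU^a-LU^a-\cN(U^a))\|_{L^\infty L^2}$ and $\|U^a|_\Sigma-\tau^{-1}\varphi_0\|_{H^k(\mathcal T)}$ are negligible.
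\item If $T_0$ is large enough, $\|\dk D(U^a-U^0)\|_{L^\infty L^2}\leq T_0^{-1/70}$ and $\int_{t_*}^t|U^a|_{k,\infty}\leq C_k\log t$, where $C_k$ is absolute.
\item $U^a(T_2)=U^0(T_2)+S(T_2)U_+$, with $\cM(U_+)\leq T_1^{10}$.
\end{enumerate}
\end{prop}

\subsection{Linear waves focusing along the axis}
In this subsection $d\geq2$ is arbitrary. Let $(\varphi_y)_{y\geq1}$ be pairs of Schwartz functions, equal to zero for large $y$, and let
\begin{equation}\label{onde}
V(t)=\int S(t-\tau(y))\varphi_y\,dy .
\end{equation}
We denote by $p(y)$ a Schwartz seminorm of $\varphi_y(\cdot+ye_1)$, of order large enough depending on $k$.

\begin{lemma}\label{axe}
We have $\|\dk DV(t)\|_{L^2}\lesssim\|p\|_{L^2}$ and
\begin{equation}\label{tr1}
\Big|\partial_x^{\leq k}\Big(V|_\Sigma-\int\varphi_y\,dy\Big)(x)\Big|\lesssim\int\jb{x_1-y}^{-10}\tau'(y)p(y)\,dy .
\end{equation}
Moreover there is $k_1$ such that any $w=\cos(tH)f_1+\sin(tH)f_2$ satisfies
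\begin{equation}\label{tr2}
\sup_{x'}\int_1^\infty|w(\tau(x_1),x)|^2dx_1\lesssim\|(f_1,f_2)\|^2_{H^{k_1}} .
\end{equation}
\end{lemma}
\begin{proof}
The entries of the symbol of $S(s)$ are $\cos(s\omega)$ and polynomial multiples of $\sin(s\omega)/\omega$. They are smooth, and their derivatives of order $M$ are $O(\jb s^{M+1}\jb\xi^{M+2})$. Hence
\[
|\dk S(s)\varphi_y(x)|\lesssim\jb s^{M+1}\jb{x-ye_1}^{-M}p(y).
\]
By concavity, $|\tau(x_1)-\tau(y)|\lesssim\jb{x_1-y}^{2/3}$. So for $|s|\leq|\tau(x_1)-\tau(y)|$ the right hand side decays like any prescribed power of $\jb{x_1-y}$, if $M$ is large. Now $|\tau(x_1)-\tau(y)|$ and the derivatives of $\tau$ at $x_1$ are $O(\tau'(y)\jb{x_1-y}^2)$, so \eqref{tr1} follows from the mean value theorem in $s$.

The scalar product $\int r\tilde r+\n r\cdot\n\tilde r+\n\phi\cdot\n\tilde\phi$ is preserved by $S$. By the same kernel bound, the product of $S(t-\tau(y))\varphi_y$ with $S(t-\tau(\tilde y))\varphi_{\tilde y}$ is $O(\jb{y-\tilde y}^{-2}p(y)p(\tilde y))$, and likewise for their derivatives. Schur's test gives the first claim.

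Finally, the $TT^*$ kernel associated with \eqref{tr2} is the kernel of $\jb\n^{-2k_1}\cos(sH)$ at $s=\tau(x_1)-\tau(y)$ and at the point $(x_1-y)e_1$. It is $O(\jb{x_1-y}^{-2})$ if $k_1$ is large.
\end{proof}

Let $\chi$ be a real function with $\widehat\chi\in C_c^\infty(\R)$ and $\int\chi=1$. Let $\zeta\in C_c^\infty(\frac12,2)$ with $\sum_{T\in2^{\mathbb Z}}\zeta(\cdot/T)=1$ on $(0,\infty)$. We denote by $V_T$ the wave \eqref{onde} with
\[
\varphi_y(x)=\zeta(\tau(y)/T)\,\tau(y)^{-1}\chi(x_1-y)\varphi_0(x').
\]

\begin{lemma}\label{bloc}
Let $T$ be large and $\mu=T^\gamma$. Then $\|\dk DV_T(t)\|_{L^2}\lesssim(\mu/T)^{1/2}$, and for some $c>0$
\[
|\dk V_T(t,x)|\lesssim\left\{
\begin{array}{ll}
T^{-1}\big(1+|x'|+|x_1-X(t)|/\mu\big)^{-(d-1)/2}&\text{if }0\leq t\leq4T,\\
T^{-1}t^{-(d-1)/2}&\text{if }4T\leq t\leq c\mu^2T,\\
\mu T^{-1/3}t^{-d/2}&\text{if }t\geq4T.
\end{array}\right.
\]
\end{lemma}
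\begin{proof}
The variable $y$ ranges over an interval of length $\sim\mu T$, so the first bound follows from lemma \ref{axe}.

Put $s=t-\tau(y)$. The integrand of $\dk V_T$ is $\zeta(\tau(y)/T)/\tau(y)$ times a sum of terms $(e^{\pm isH}f)(x-ye_1)$, with $\widehat f\in C_c^\infty(\R^d\setminus0)$. All signs of $s$ and of the exponent are treated alike. The map $\n\omega$ is a diffeomorphism from $\R^d\setminus0$ to the exterior of the unit ball, and $\n^2\omega>0$. Let $\omega^*$ be the Legendre transform of $\omega$. For $s\geq1$ the stationary phase theorem gives, for any $M$,
\[
e^{-isH}f(x)=s^{-d/2}e^{is\omega^*(x/s)}b(s,x/s)+O\big((s+|x|)^{-M}\big),
\]
where $b$ is a symbol of order $0$ in $s$, supported in a fixed compact subset of $\{|x/s|>1\}$.

Let $q=1+|x'|+|x_1-X(t)|/\mu$ if $t\leq4T$, and $q=t$ otherwise. In the first case $|s|\sim|y-X(t)|/\mu$, and in the second $s\sim t$. Thus $q\lesssim\jb s+|x-ye_1|$, and the remainder and the range $|s|\leq2$ contribute $O(T^{-1}q^{2-M})$. On the support of the main term we have $|s|\sim q$, and $y$ lies in an interval of length $O(\min(q,\mu T))$. Its amplitude therefore has total variation $O(T^{-1}q^{-d/2})$. Its phase $\theta(y)=s\,\omega^*((x-ye_1)/s)$ satisfies
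\[
\theta''=\omega\tau''+s^{-1}\big(\partial_1^2\omega^*+O(\mu^{-1})\big),\qquad\theta'''=\omega\tau'''+O\big(|\tau''|q^{-1}+q^{-2}\big).
\]
Here $\omega$ is evaluated at $\n\omega^*$ and is $\sim1$, while $|\tau''|\sim(\mu^2T)^{-1}$ and $|\tau'''|\sim(\mu^3T^2)^{-1}$.

If $q\leq c\mu^2T$ then $|\theta''|\sim1/q$, and van der Corput's lemma gives the bound $T^{-1}q^{(1-d)/2}$. Otherwise $|\theta'''|\sim(\mu^3T^2)^{-1}$, and it gives $\mu T^{-1/3}q^{-d/2}$. In its range, the former bound is smaller than the latter.
\end{proof}

Our first approximation is $V_0=\sum V_T$, summed over the dyadic $T\in[T_0/8,8T_1]$. By \eqref{tr1},
\begin{equation}\label{trV}
\big|\partial_x^{\leq k}\big(V_0|_\Sigma-\tau^{-1}\varphi_0\big)\big|\lesssim\tau^{-1-\gamma}\sim x_1^{-1}\quad\text{on }\mathcal T.
\end{equation}

\subsection{The nonlinear correction}
Now $d=3$. A \emph{source} is a pair $F=(\dv F_1,F_2)$ given together with $F_1$. With $I_T=[T,2T]$ and suprema taken over $t_*\leq T\leq T_2/2$, we define
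\begin{align*}
\|W\|_{\mathcal A_k}&=\sup_TT^{1/4}\|\dk DW\|_{L^2(I_T,L^4)},&\|W\|_{\mathcal E_k}&=\|\dk DW\|_{L^\infty L^2\cap L^1L^\infty},\\
\|F\|_{\mathcal F_k}&=\sup_TT^{1/2}\|\dk(F_1,F_2)\|_{L^1(I_T,L^2)},&\|h\|_{\mathcal B_k}&=\|\tau^{1/2}\partial_x^{\leq k}h\|_{L^2(\mathcal T)}.
\end{align*}
An estimate written without the index $k$ holds for every $k$, with a constant depending on $k$.

\begin{lemma}\label{inverse}
If $\|F\|_{\mathcal F}+\|h\|_{\mathcal B}\lesssim\epsilon$, there is a solution of $(\partial_t-L)W=F$ such that, with $\epsilon'=\epsilon\log^2T_0$,
\[
\|W\|_{\mathcal E}\lesssim\epsilon',\qquad\|W\|_{\mathcal A}+\|W|_\Sigma-h\|_{\mathcal B}\lesssim\epsilon't_*^{-1/8},\qquad\cM(S(-T_2)W(T_2))\lesssim\epsilon'T_1^{9}.
\]
\end{lemma}
\begin{proof}
Let $W^1=-\int_t^{T_2}S(t-s)F(s)\,ds$. Thanks to the divergence form of $F$, both components of $S(t-s)F(s)$ can be written $\cos(tH)f_1+\sin(tH)f_2$ with $\|(f_1,f_2)\|_{H^k}\lesssim\|(F_1,F_2)(s)\|_{H^{k+1}}$. By \eqref{disp}, \eqref{tr2} and Minkowski's inequality,
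\[
\|\dk W^1\|_{L^\infty(I_T,L^2)\cap L^2(I_T,L^6)}+\|(\dk W^1)|_\Sigma\|_{L^2(\mathcal T\cap\{\tau\in I_T\})}\lesssim\epsilon T^{-1/2}.
\]
Time derivatives are included because $\partial_t^jW^1$ solves the equation with source $\partial_t^jF$, and its value at $T_2$ has the same divergence form and size $O(\epsilon T_2^{-1/2})$. There are $O(\log T_0)$ dyadic intervals, so the H\"older and Sobolev inequalities give $\|W^1\|_{\mathcal A}\lesssim\epsilon t_*^{-1/8}$ and $\|W^1\|_{\mathcal E}+\|W^1|_\Sigma\|_{\mathcal B}\lesssim\epsilon\log T_0$.

Extend $h-W^1|_\Sigma$ to a function $\tilde h$ supported within distance one of $\mathcal T$, with comparable norms. Let $W^2$ be the wave \eqref{onde} with $\varphi_y=\chi_1(x_1-y)\tilde h$, where $\chi_1\in C_c^\infty(\R)$ has integral one. Then $\int\varphi_y\,dy=\tilde h$ and $\|\tau^{1/2}p\|_{L^2}\lesssim\epsilon_1:=\epsilon\log T_0$. We set $W=W^1+W^2$. The bound on $W|_\Sigma-h$ follows from \eqref{tr1}. The bound on $\cM$ follows from $\cM(S(-\tau(y))\varphi_y)\lesssim y^3p(y)$ and $y\leq T_1^2$.

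Consider the part of $W^2$ where $\tau(y)\in I_T$, and let $\mu=T^\gamma$. By lemma \ref{axe} it has size $\epsilon_1T^{-1/2}$ in $L^2$. For $t\leq8T$, the Strichartz estimates bound it by $\epsilon_1T^{-1/8}$ in $\mathcal A$ and by $\epsilon_1$ in $\mathcal E$. For $t\geq4T$ we use that $\|p\|_{L^1}\lesssim\epsilon_1\mu^{1/2}$ on this part. The dispersive estimate bounds it by $\epsilon_1\mu^{1/2}t^{-3/2}$ in $L^\infty$, hence by $\epsilon_1(\mu/T)^{1/4}t^{-3/4}$ in $L^4$. It remains to sum over the dyadic $T\gtrsim T_0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{driver}]
By lemma \ref{bloc}, $\|\dk DV_T(t)\|_{L^4}\lesssim T^{-1}\mu^{1/4}$ for $t\leq4T$. For $t\geq4T$, interpolation between $L^2$ and $L^\infty$ bounds this norm by
\[
\big(\mu^{3/2}T^{-5/6}t^{-3/2}\big)^{1/2}=T^{-1/60}t^{-3/4}.
\]
Also $\int_0^t|V_T|_{k,\infty}\lesssim\min(1,t/T)$. Summing over $T$ we obtain, with absolute constants,
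\[
\|V_0\|_{\mathcal A}+\|\dk DV_0\|_{L^\infty L^2}\lesssim T_0^{-1/60},\qquad\int_{t_*}^t|V_0|_{k,\infty}\lesssim\log t .
\]
By proposition \ref{late}, $\|U^0\|_{\mathcal A}\lesssim1$, $\int_{t_*}^\infty|U^0|_{k,\infty}\to0$, and $U^0|_\Sigma$ and its derivatives are $O(x_1^{-1})$ on $\mathcal T$.

Since $\cN$ vanishes to second order, H\"older's inequality gives
\begin{equation}\label{quad}
\|\cN(U)-\cN(\tilde U)\|_{\mathcal F_k}\lesssim\big(\|U\|_{\mathcal A_{k+2}}+\|\tilde U\|_{\mathcal A_{k+2}}\big)\|U-\tilde U\|_{\mathcal A_{k+2}},
\end{equation}
provided the densities stay in a compact subset of $(0,\infty)$ and $\partial^{\leq k+2}(DU,D\tilde U)$ is bounded.

We start from $U_{(0)}=U^0+V_0$. Given $U_{(j)}$, we apply lemma \ref{inverse} to
\[
F_{(j)}=\cN(U_{(j)})-(\partial_t-L)U_{(j)},\qquad h_{(j)}=\tau^{-1}\varphi_0-U_{(j)}|_\Sigma ,
\]
and we add the resulting $W$ to $U_{(j)}$ to get $U_{(j+1)}$. Then $F_{(0)}=\cN(U_{(0)})-\cN(U^0)$ and $F_{(j+1)}=\cN(U_{(j+1)})-\cN(U_{(j)})$. By \eqref{trV}, $\|h_{(0)}\|_{\mathcal B}\lesssim T_0^{-\gamma/2}$. By induction, \eqref{quad} and lemma \ref{inverse} give
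\[
\|F_{(j)}\|_{\mathcal F_k}+\|h_{(j)}\|_{\mathcal B_k}+(\log T_0)^{-2}\|U_{(j+1)}-U_{(j)}\|_{\mathcal E_k}\leq C_{j,k}T_0^{-1/60-j/1000}.
\]
We take $U^a=U_{(J)}$, where $J=J(T_0)\to\infty$ so slowly that all the constants with $j,k\leq J$ are at most $\log T_0$. The three properties follow.
\end{proof}

\section{Existence of an accelerated wave packet}\label{secpk}
In this section $d\geq2$ is arbitrary. We only use item 1 of proposition \ref{driver} and the uniform boundedness of $1/\rho^a$ and $\dk DU^a$. The linearization of \eqref{eqpsi} at $\psi^a$ is $\mathcal Pz=\frac b2\bar z$, where
\[
\mathcal P=i\partial_t+a(\ell^a)\Delta+\n\psi^a\cdot\n-\frac b2,\qquad b=g'(\ell^a)-a'(\ell^a)\Delta\psi^a .
\]

\begin{prop}\label{paquet}
There is an absolute constant $C_1$ with the following property. For any $M$, if $T_0$ is large, there is a smooth function $z$ on $[T_0,T_1]\times\R^d$, supported in $|x|\leq t^2$, such that for all $k\geq0$
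\[
\|z\|_{H^k}\lesssim t^{\gamma k+C_1},\qquad\|\mathcal Pz-\tfrac b2\bar z\|_{H^k}\lesssim t^{\gamma k-M},\qquad\|\widehat z\|_{L^2(|\xi|\geq\mu(t)/2)}\geq t^{-C_1}.
\]
\end{prop}

We first show that the trace of $U^a$ determines it near the packet. Let $S^m$ be the class of functions such that $|\partial_\tau^i\partial_{x'}^\beta f|\lesssim\tau^{m-i}$.

\begin{lemma}\label{jets}
On $\mathcal T$, the function $U_j=(\partial_t^jU^a)|_\Sigma$ belongs to $\tau^{-1}L_\perp^j\varphi_0+S^{-2}$. For $T_0$ large, each seminorm has an absolute bound.
\end{lemma}
\begin{proof}
We show by induction on $l$ that for all $j$
\[
U_j=\tau^{-1}L_\perp^j\varphi_0+s_{j,l}+O(T_0^{-l/2}),
\]
where $s_{j,l}\in S^{-2}$ does not depend on $T_0,\kappa,U^0$, and the $O$ holds for all $x$ derivatives. This suffices, since $\tau\leq2T_0^\kappa$ and $\partial_\tau=2\tau^\gamma\partial_1$.

The case $l=0$ is clear. To pass from $l$ to $l+1$ we use induction on $j$, the case $j=0$ being part of item 1. Apply $\partial_t^j$ to \eqref{eqU} and restrict to $\Sigma$, using $(\partial_1\partial_t^iU^a)|_\Sigma=\partial_1U_i-\tau'U_{i+1}$. Up to a negligible error, $U_{j+1}-L_\perp U_j$ is a sum of nonlinear terms and of linear terms coming from $\partial_1^2$. In this sum the $U_i$ with $i>j$ always come with a derivative of $\tau$, which is $O(T_0^{-1/2})$. We may thus replace them by their expansion of order $l$, and the others by their expansion of order $l+1$. The resulting symbols lie in $S^{-2}$, since they are either quadratic in elements of $S^{-1}$ or of order $-1-2\gamma$.
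\end{proof}

\begin{proof}[Proof of proposition \ref{paquet}]
The proof has three steps.

\paragraph{The coefficients near the packet} Let
\[
y=x_1-X(t),\quad\sigma=t-\tau(x_1),\quad\nu_1=\tfrac12\sqrt{(d-1)/t},\quad\nu_2=\mu/\sqrt t=t^{1/30},
\]
and $Y=(\sqrt{\nu_1}\,y,\sqrt{\nu_2}\,x')$. We denote by $\cO^m$ the functions on $\{|Y|\leq t^{1/100}\}$ whose derivatives $\partial_t^i\partial_Y^\beta$ are bounded by $t^{m-i}$ times a polynomial in $|Y|$. Then
\[
x'\in\cO^{-1/60},\qquad y\in\cO^{1/4},\qquad\sigma\in\cO^{-17/60},\qquad\sigma+y/(2\mu)\in\cO^{-47/30}.
\]
Expand $U^a(\tau+\sigma,x)$ in powers of $\sigma$, to arbitrarily high order. Lemma \ref{jets}, together with the fact that $U_0-\tau^{-1}\varphi_0$ is negligible, gives
\[
U^a=t^{-1}e^{\sigma L_\perp}\varphi_0+\cO^{-2-17/60}.
\]
In particular $\psi^a\in\cO^{-1-1/30}$, $\partial_{Y_1}\psi^a\in\cO^{-1-17/60}$ and $b-1\in\cO^{-1}$. As $2\gamma=1+1/15$, \eqref{puits} yields
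\[
a-1=t^{-1}\big(2\gamma\sigma+(d-1)\sigma^2+|x'|^2\big)+\cO^{-1-2\gamma}.
\]
Since $\mu'=\gamma\mu/t$, we deduce the key identity
\begin{equation}\label{harm}
\mu^2(a-1)+\mu'y=\nu_1^2y^2+\nu_2^2|x'|^2+\cO^{-1}.
\end{equation}

\paragraph{Reduction to a harmonic oscillator} Let $\Phi=\mu y+\int_{T_0}^t\mu^2$. In the variables $(t,y,x')$,
\[
e^{-i\Phi}(i\partial_t+a\Delta)e^{i\Phi}=i\partial_t+\Delta-\mu^2(a-1)-\mu'y+(a-1)(\Delta+2i\mu\partial_y).
\]
We look for $z=z_++\overline{z_-}$ with $\mathcal Pz_+=\frac b2z_-$ and $\overline{\mathcal P}z_-=\frac{\bar b}2z_+$, where $\overline{\mathcal P}$ is $\mathcal P$ with conjugated coefficients. We take
\[
z_\pm=\exp\Big(i\Phi-i\int_{T_0}^t\big(\nu_1+(d-1)\nu_2+\tfrac12+e\big)\Big)w_\pm(t,Y),
\]
where $e(t)$ is an unknown complex function. By \eqref{harm}, the equations become $R_+=R_-=0$ with
\[
R_+=(i\partial_t+e-\mathsf H+\mathsf B)w_+-\tfrac b2w_-,\qquad R_-=(-2\mu^2-e+\mathsf B')w_--\tfrac{\bar b}2w_+ .
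\]
Here $\mathsf H=\nu_1(-\partial_{Y_1}^2+Y_1^2-1)+\nu_2(-\Delta_{Y'}+|Y'|^2-d+1)$. The operator $\mathsf B'$ is a differential operator in $(t,Y)$ with coefficients in $\cO^{\gamma-1/4}$, and
\[
\mathsf B=2i\sqrt{\nu_1/t}\,|Y'|^2\partial_{Y_1}+\big(\text{a differential operator in $Y$ with coefficients in }\cO^{-1}\big).
\]
The first term of $\mathsf B$ comes from $2i\mu(a-1)\partial_y$ and has order $-3/4$. We extend the coefficients of $\mathsf B$, $\mathsf B'$ and $b-1$ to all $Y$ by multiplying them by a radial cutoff equal to one on $|Y|\leq t^{1/100}/2$.

\paragraph{The expansion} Let $\cW^m$ be the symbols of order $m$ in $t$ with values in the Schwartz class in $Y$, and let $\mathsf g=e^{-|Y|^2/2}$. The kernel of $\mathsf H$ is spanned by $\mathsf g$, and its other eigenvalues are at least $2\nu_1$. An expansion in Hermite functions shows that $\mathsf H^{-1}$ maps $\cW^m\cap\mathsf g^\perp$ to $\cW^{m+1/2}$.

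Suppose that $w_+\in\mathsf g+\cW^{-1/4}$, $w_-\in\cW^{-3/4}$, $e\in S^{-3/4}$, and that $R_+\in\cW^m$, $R_-\in\cW^{m+2\gamma}$ for some $m\leq-3/4$. Set $\tilde w_-=R_-/(2\mu^2)$, decompose $R_+-\frac b2\tilde w_-=-\tilde e\,\mathsf g+R^\perp$ with $R^\perp\perp\mathsf g$, and set $\tilde w_+=\mathsf H^{-1}R^\perp$. If we add $(\tilde w_\pm,\tilde e)$ to $(w_\pm,e)$, the new errors are
\begin{align*}
(i\partial_t+e+\tilde e+\mathsf B)\tilde w_++\tilde e(w_+-\mathsf g)&\in\cW^{m-1/4},\\
(\mathsf B'-e-\tilde e)\tilde w_--\tilde ew_--\tfrac{\bar b}2\tilde w_+&\in\cW^{m-1/4+2\gamma}.
\end{align*}
Starting from $(w_+,w_-,e)=(\mathsf g,0,0)$ and $m=-3/4$, we make the errors of arbitrarily negative order in finitely many steps.

At the first step $\tilde w_-\in\cW^{-2\gamma}$, and the leading term of $\mathsf B\mathsf g$ is odd in $Y_1$, so $\tilde e\in S^{-1}$. At the second step $\tilde e\in S^{-1}$ too, and afterwards $\tilde e\in S^{-5/4}$. Hence for $T_0$ large we have $|e|\leq C/t$, where $C$ is absolute and independent of the number of steps. The exponential factor in $z_\pm$ therefore has modulus between $t^{-C}$ and $t^C$.

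Finally we cut off $w_\pm$ to $|Y|\leq t^{1/100}/2$, which creates errors in $\cap_m\cW^m$. The two upper bounds follow. The lower bound holds because $w_+=\mathsf g+o(1)$, $w_-=o(1)$ and $\sqrt{\nu_1}\ll\mu$.
\end{proof}

\section{Instability of dispersive solutions and applications}\label{secpf}

\begin{prop}\label{insta}
Let $d=3$. There is an absolute constant $s_0$ with the following property. For any $U^0\in\cG$, $N\geq6$ and $\varepsilon>0$, there are $U\in\cG$ and $T_1\geq N$ such that
\begin{gather*}
\sup_{[0,N]}\|U-U^0\|_N\leq\varepsilon,\qquad\sup_{t\geq0}\|U\|_6\leq\sup_{t\geq0}\|U^0\|_6+\varepsilon,\\
\|U(T_1)\|_s\geq NT_1^{(s-s_0)/2}\quad\text{for }s_0\leq s\leq N.
\end{gather*}
\end{prop}
\begin{proof}
We may assume that $N\geq k_0$ is even. We will choose an absolute constant $C_2$, then $\kappa$, then $M$, and finally let $T_0\to\infty$. Exponents denoted by $C$ are absolute and do not depend on $C_2$ or $M$.

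\paragraph{The exact driving wave} Let $U^a$ be given by proposition \ref{driver}, and let $U^e$ be the solution with $U^e(T_2)=U^a(T_2)$. In lemma \ref{stab} the exponential is at most a power of $T_0$ and $F$ is negligible. So $U^e$ exists on $[t_*,T_2]$ and $\|U^e-U^a\|_k$ is negligible for every $k$. As $t_*T_0^{-1/70}\to0$, we can apply the lemma again on $[0,t_*]$ with $U^0$ as the approximate solution. Thus $U^e$ exists on $[0,T_2]$, and
\[
\|U^e-U^0\|_k\lesssim T_0^{-1/70},\qquad\int_{t_*}^t|U^e|_{k,\infty}\leq2C_k\log t,\qquad\int_0^{t_*}|U^e|_{k,\infty}\lesssim1 .
\]

\paragraph{Adding the packet} Let $z$ be given by proposition \ref{paquet} and $m=T_1^{-C_2}$. We define $U$ as the solution with $\psi(T_0)=\psi^e(T_0)+mz(T_0)$. Note that $\sup_{[T_0,T_2]}|U^e|_{k_0+2,\infty}\to0$, so that on $[T_0,T_2]$ the constant of lemma \ref{stab} with $k=k_0$ is absolute. If $C_2$ is large, comparison with $U^e$ shows that $U$ exists on $[T_0,T_2]$, with
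\begin{equation}\label{proche}
\|U-U^e\|_{k_0}\leq mT_2^C .
\end{equation}
On $[0,T_0]$ we use the lemma with $k=N$. It gives $\|U-U^e\|_N\leq mT_0^{C'}$, where $C'$ depends on $N$ and $U^0$ but not on $\kappa$. Since $m=T_0^{-\kappa C_2}$, we can choose $\kappa$ so large that the smallness condition holds and this bound tends to $0$.

\paragraph{Growth} On $[T_0,T_1]$, the function $\psi^a+mz$ solves \eqref{eqpsi} with an error of size $(m^2+mT_0^{-M})T_1^C$ in the norm $\|\cdot\|_{k_0}$. If $C_2$ is large enough, and then $M$ is large enough, lemma \ref{stab} gives
\[
\|\n(\psi-\psi^a-mz)(T_1)\|_{L^2}\leq mT_1^{-C_1-1}.
\]
Hence $\widehat\psi-\widehat{\psi^a}$ has $L^2$ norm at least $mT_1^{-C_1}/2$ on $|\xi|\geq T_1^\gamma/2$. By Moser's estimate $\|\n\psi\|_{H^{s-1}}\lesssim\|U\|_s$, and $\|U^a\|_s\lesssim1$. We obtain
\begin{equation}\label{croit}
1+\|U(T_1)\|_s\gtrsim mT_1^{\gamma s-C_1}.
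\end{equation}
With $s_0=2(C_1+C_2)$, the right hand side equals $T_1^{(s-s_0)/2+s/30}$, which gives the required lower bound.

\paragraph{Global existence} So far $\|U\|_6\leq\sup_t\|U^0\|_6+o(1)<\varepsilon_*$ on $[0,T_2]$. Lemma \ref{poids}, whose proof also applies to the linear flow, and item 3 of proposition \ref{driver} give $\cM(U^e)\lesssim T_2^2$ on $[0,T_2]$. As $z(T_0)$ is supported in $|x|\leq T_0^2$, the same bound holds for $\cM(U)$. By \eqref{proche} and item 3 of proposition \ref{late},
\[
\|e^{iT_2H}(v-v^e)(T_2)\|_Z\leq m^{1/6}T_2^C\leq1
\]
if $C_2$ is large. This is an absolute condition, since $T_2=T_1^{20/\delta}$. On the other hand $\|e^{iT_2H}v^e(T_2)\|_Z\lesssim T_1^{10}=T_2^{\delta/2}$. Item 1 of proposition \ref{late} thus applies to $U$ at time $T_2$. By the last part of lemma \ref{stab}, all the norms $\|U(t)\|_k$ are bounded, and $\|U(t)\|_6\leq(1+o(1))\|U(T_2)\|_6$ for $t\geq T_2$. Hence $U\in\cG$ has all the stated properties.
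\end{proof}

\subparagraph{End of proof of theorem \ref{main}}
Start from $U^{(0)}=0$ and $t_0=0$. We construct $U^{(j)}\in\cG$ and a time $t_j$ by applying proposition \ref{insta} to $U^{(j-1)}$, with parameters $N_j=\max(N,j,t_{j-1},6)$ and $2^{-j}\varepsilon$. The sequence is Cauchy in $C([0,T],\cH^k)$ for all $T$ and $k$. Its limit $U$ is a global smooth solution with $\|U(0)\|_N\leq\varepsilon$ and $\sup_t\|U\|_6\leq\varepsilon$. For $s_0\leq s\leq j$, the steps after the $j$-th one change the solution at time $t_j$ by at most $\varepsilon$ in $\cH^s$. Therefore $\|U(t_j)\|_s\geq jt_j^{(s-s_0)/2}-\varepsilon$. \qed

\subparagraph{End of proof of theorem \ref{generic}}
Let $\Omega_B$ be the set of data such that $\|U(t)\|_s>B$ for some $t<T^*$. It is open by continuous dependence. By Baire's theorem it is enough to prove that it is dense.

Consider a smooth datum which is not in $\Omega_B$. Then $\dv u$ is bounded, so $\rho$ cannot vanish in finite time and the solution $U$ is global. Let $\tilde U$ be a smooth solution on some interval $[0,T]$, with arbitrarily small data and $\|\tilde U(T)\|_s>3B$. It exists by proposition \ref{autres} when smallness is measured in $\cH^s$, and by proposition \ref{insta} when $d=3$ and it is measured in $\cH^\infty$.

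As $|y|\to\infty$, the function $U+\tilde U(\cdot-y)$ solves \eqref{eqU} up to an error which tends to $0$ in $L^1([0,T],H^k)$ for every $k$. By lemma \ref{stab}, for $|y|$ large the solution with the same initial data exists on $[0,T]$, and its norm at time $T$ exceeds $B$. \qed

\appendix
\section{Proof of the existence for large times}\label{appA}
We prove proposition \ref{late} by the method of space-time resonances \cite{GNT2,GMS}, with the simultaneous localization in space and frequency used in \cite{IP}. We take $\delta$ small, $k_0\geq100/\delta$, and we write $f=e^{itH}v$. For $2\leq p\leq10$,
\begin{equation}\label{Zel}
\|f\|_{L^{p'}}+R^{-1/4}\|f\|_{L^1(|x|\leq R)}+\lambda^{-5/4}\|P_\lambda f\|_{L^2}\lesssim\|f\|_Z .
\end{equation}
We say that a Fourier multiplier $m$ has order $j\in\{0,1\}$ if $|\partial^\beta m(\xi)|\lesssim|\xi|^{j-|\beta|}\jb\xi^{10}$. One passes from $DU$ to $(v,\bar v)$ and back with multipliers of order $0$, and
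\begin{equation}\label{profil}
\partial_tf=e^{itH}\big(-\jb\n\dv(r\n\phi)+i|\n|n(U)\big).
\end{equation}
Both terms carry a multiplier of order one.

By nonstationary phase, the kernel of $m\,e^{itH}P_\lambda$ is $O(\lambda^{3+j}\jb\lambda^{10}\jb{\lambda x}^{-20})$ for $|x|\gg\jb t\jb\lambda$. Summing over $\lambda\leq R^\delta$ we obtain, for $R\gg\jb t^{1+2\delta}$,
\begin{equation}\label{loin}
\|m\,e^{itH}h\|_{L^2(|x|\geq2R)}\lesssim R^{-3/2-j}\|h\|_{L^1(|x|\leq R)}+R^{11\delta}\|h\|_{L^2(|x|\geq R)}+R^{-10}\|h\|_{H^{k_0/2}} .
\end{equation}

\paragraph{Items 2 and 3}
For $R\gg\jb t^2$, \eqref{loin} bounds $\|e^{itH}v\|_{L^2(|x|\geq R)}$ by $R^{-3/2}(\cM(U)+\|U\|_{k_0})$. Combined with the trivial bound $\|v\|_{L^2}$, this gives item 3.

If $U\in\cG$, interpolation between \eqref{Zel} and the Sobolev bounds shows that all the $x$ derivatives of $f$ are bounded in $L^{p'}$ for $2\leq p<10$. The first two bounds of item 2 follow from \eqref{disp} with $p=4$ and $p=9$. Next, \eqref{loin} gives $\|DU\|_{L^2(|x|\geq R)}\lesssim R^{-6/5}$ for $R\gtrsim t^{3/2}$. By the Sobolev inequality outside a ball, the same bound holds for $\phi$ in $L^6$. The pointwise bound follows by interpolation. Time derivatives are read from the equation.

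\paragraph{The bootstrap}
For item 1, assume that $\|U\|_6\leq2\varepsilon_*$ and $\|U\|_{k_0}+\|f\|_Z\leq T^{2\delta}$ on some interval $[T,T']$. These quantities are continuous in time, by lemma \ref{poids} and item 3. We write $A\lessapprox B$ if $A\lesssim t^{C\delta}B$ with $C$ independent of $\delta$. Frequencies larger than $t^\delta$ contribute $O(t^{-50})$ to all the terms below. From \eqref{disp} and \eqref{Zel},
\[
|U|_{4,p}\lessapprox t^{-3/2+3/p}\quad(2\leq p\leq10),\qquad|U|_{4,\infty}\lessapprox t^{-6/5},\qquad\|\partial_tf\|_{L^2}\lessapprox t^{-3/2}.
\]
This gives the announced decay, and lemma \ref{stab} improves the bounds on $\|U\|_6$ and $\|U\|_{k_0}$. To conclude, it is enough to show that $h=f(t')-f(t)$ satisfies $\|h\|_Z\lesssim t^{-1/100}$ for $T\leq t\leq t'\leq\min(2t,T')$.

Let $R\geq t^{1+3\delta}$. By \eqref{loin}, $DU$ and its first two derivatives are $O(R^{-5/4+C\delta})$ in $L^2\cap L^\infty(|x|\geq R)$. Thus $r\n\phi$ and $n(U)$ are $O(R^{-5/2+C\delta})$ in $L^2(|x|\geq R)$, and they are $\lessapprox1$ in $L^1$. Using \eqref{loin} with $j=1$ in \eqref{profil}, we get $\|h\|_{L^2(|x|\geq2R)}\lesssim tR^{-5/2+C\delta}$, which is sufficient. For smaller $R$ it is enough to prove
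\begin{equation}\label{but}
\|h\|_{L^2}\lessapprox t^{-1.27}.
\end{equation}

The terms of \eqref{profil} that are at least cubic contribute $t|U|_{4,6}^3\lessapprox t^{-2}$. The quadratic terms are sums of expressions
\[
\int_t^{t'}e^{isH}m_0P_\lambda(v_1^\pm v_2^\pm)\,ds,\qquad v_i=e^{-isH}m_iP_{\lambda_i}f(s),\quad v^+=v,\quad v^-=\bar v,
\]
with $m_0$ of order $1$ and $m_1,m_2$ of order $0$. We may assume $\lambda,\lambda_1,\lambda_2\in[t^{-10},t^\delta]$ and estimate each expression separately. Let $\lambda_+=\max(\lambda_1,\lambda_2)\gtrsim\lambda$, $\lambda_-=\min(\lambda_1,\lambda_2)$, and
\[
\varrho=\lambda\lambda_+^{1/2}t^{0.77}.
\]

\paragraph{Localization in space}
Decompose both copies of $f$ in dyadic shells. Consider the pairs whose larger radius is $R$. We estimate the factor with the larger radius in $L^2$ and the other one with \eqref{disp}. Their contribution is $\lessapprox t\lambda\,R^{-5/4}\,t^{-3/2}\lambda_+^{1/2}R^{1/4}$, and the sum over $R\geq\varrho$ satisfies \eqref{but}.

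We may thus replace $f$ by $\mathbf 1_{|x|\leq\varrho}f$ in both factors. Then
\begin{equation}\label{prod}
\|v_1^\pm v_2^\pm\|_{L^2}\lessapprox\lambda_-^{5/4}\lambda_+^{1/2}\varrho^{1/4}t^{-3/2},
\end{equation}
which is enough if $\lambda_-\varrho\leq1$. From now on $\lambda_-\varrho\geq1$. This forces $\lambda_+\gtrsim t^{-0.308}$, so that
\begin{equation}\label{marge}
t\lambda\lambda_+/\varrho\gtrsim t^{0.07},\qquad t\lambda_+^3\gtrsim t^{0.07}.
\end{equation}

\paragraph{Integration by parts in frequency}
Let $\eta_1,\eta_2$ be the frequencies of $v_1,v_2$, and fix $\xi=\pm\eta_1\pm\eta_2$. The phase is $s\Phi$, with $\Phi=\omega(\xi)\mp\omega(\eta_1)\mp\omega(\eta_2)$, and a derivative of the amplitude costs at most $\varrho$. We integrate by parts along the line through $\eta_1$ and $\eta_2$. For opposite signs the two points are translated together. For equal signs they move symmetrically from their fixed midpoint, around which we use polar coordinates.

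Let $e$ be the direction of this line and $l=|\eta_1-\eta_2|$. Writing $\omega=|\eta|+|\eta|(\jb\eta-1)$, one finds
\[
\partial_e^2\omega\sim\frac{|\eta\wedge e|^2}{|\eta|^3}+\min(1,|\eta|),\qquad|\partial_e^j\omega|\lesssim|\eta|^{2-j}\partial_e^2\omega\quad(j\geq2).
\]
In both cases the derivatives of $\Phi$ along the motion therefore satisfy
\[
|\Phi'|=\int_{[\eta_1,\eta_2]}\partial_e^2\omega\gtrsim l\min(1,\lambda_+),\qquad|\Phi^{(j)}|\lesssim\min(l,\lambda_-)^{1-j}|\Phi'| .
\]

For opposite signs we have $l\sim\lambda$. Moreover $\min(l,\lambda_-)$ can be replaced by $\lambda_-$, because $\Phi^{(j)}=\pm\int_{[\eta_1,\eta_2]}\partial_e^{j+1}\omega$ when $l\ll\lambda_+$. For equal signs, if $\lambda,\lambda_1,\lambda_2$ are not all comparable, we have $l\sim\lambda_+$. In these two situations each integration by parts gains a factor $\lessapprox\varrho/(t\lambda\lambda_+)$. By \eqref{marge} the contribution is $O(t^{-10})$.

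\paragraph{Equal signs and comparable frequencies}
At $l=0$ we have $|\Phi|\geq\omega(\xi)-2\omega(\xi/2)\geq4\Lambda$, where $\Lambda=c\min(1,\lambda)^3$. Let $\chi_0\in C_c^\infty(-2,2)$ be equal to one on $[-1,1]$.

On the support of $\chi_0(\Phi/\Lambda)$, convexity gives $l|\Phi'|\gtrsim\Lambda$, with $l\lesssim\lambda$. Each integration by parts then gains $\lessapprox\varrho/(t\lambda^2)+1/(t\lambda^3)$, and this part is $O(t^{-10})$ as well.

In the remaining part we integrate by parts in $s$, using
\[
\frac{1-\chi_0(\Phi/\Lambda)}{\Phi}=\int k(\sigma)e^{i\sigma\Phi}d\sigma,\qquad|k(\sigma)|\lesssim_M\jb{\Lambda\sigma}^{-M}.
\]
The factor $e^{i\sigma\Phi}$ only shifts the time in the three propagators, and by \eqref{marge} we may assume $|\sigma|\leq t/2$. By \eqref{prod} the boundary terms are
\[
\lessapprox\lambda^{-2}\lambda^{7/4}\varrho^{1/4}t^{-3/2}\lessapprox t^{-1.3}.
\]
The terms containing $\partial_sf$ are $\lessapprox t\lambda^{-2}\,t^{-3/2}\,\lambda^{1/2}\varrho^{1/4}t^{-3/2}\lessapprox t^{-1.4}$. This proves \eqref{but} and the proposition. \qed

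\section{Remarks on the other dimensions}\label{appB}
If $T_1$ is only slightly larger than $T_0$, no long time theory is needed and the construction works in any dimension.

\begin{prop}\label{autres}
Let $d\geq2$. There is $s_0$ such that for any $s\geq s_0$ and $\varepsilon>0$, there is a solution $U\in C([0,T],\cH^\infty)$ with $\|U(0)\|_s\leq\varepsilon$ and $\|U(T)\|_s\geq1/\varepsilon$.
\end{prop}
\begin{proof}
We take $U^0=0$, $\kappa=1.01$, and work on $I=[T_0/4,4T_1]$. By lemma \ref{bloc}, $\|\dk DV_T(t)\|_{L^4}\lesssim T^{-1+\epsilon}\mu^{1/4}$ on $I$ for any $\epsilon>0$. (If $d=2$ and $t\leq4T$, interpolate between $L^2$ and $L^p$ with $p>4$ close to $4$.) Hence
\[
\|\dk DV_0\|_{L^\infty(I,L^4)}\lesssim T_0^{-0.86},\qquad\int_I|V_0|_{k,\infty}\lesssim\log T_0 .
\]

We repeat the iteration of section \ref{secdr} without weights. The derivatives of $(F_1,F_2)$ are measured in $L^1(I,L^2)$, those of $h$ in $L^2(\mathcal T)$, and those of $DW$ in $L^\infty L^2\cap L^4L^4\cap L^3L^6$. The last three norms are controlled by \eqref{disp} and Sobolev's embedding for any $d\geq2$. If $(F,h)$ has size $\epsilon$, the construction of lemma \ref{inverse} gives $W$ of size $\epsilon$, with $W|_\Sigma-h$ of size $\epsilon T_0^{-\gamma}$.

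The initial source has size $T_0^{1.01-1.72}=T_0^{-0.71}$, and by \eqref{trV} the initial trace error is smaller. We replace \eqref{quad} by the product rule $L^{4/3}L^4\cdot L^4L^4\subset L^1L^2$. In $L^{4/3}L^4$, both $V_0$ and the corrections are $O(T_0^{-0.1})$, so each step gains this factor. In $L^1L^\infty$ the corrections are $O(|I|^{2/3}T_0^{-0.71})=o(1)$. We obtain $U^a$ on $I$ with item 1 of proposition \ref{driver}, such that $\|\dk DU^a\|_{L^\infty L^2}\to0$ and $\int_I|U^a|_{k,\infty}\leq C_k\log T_0$.

Let $z$ be given by proposition \ref{paquet} and $m=T_0^{-\gamma s-C_1-1}$. Consider the solution with $\psi(T_0)=\psi^a(T_0)+mz(T_0)$. Then $\|U(T_0)\|_s\to0$. If $s$ is large enough, $m$ is so small that lemma \ref{stab} applies to $\psi^a+mz$ on $[T_0,T_1]$, with a fixed even $k>d/2+3$. As in section \ref{secpf} we obtain \eqref{croit}, that is
\[
1+\|U(T_1)\|_s\gtrsim T_0^{0.01\gamma s-2.01C_1-1}.
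\]
The exponent is positive for $s$ large, and we conclude by a translation in time.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aud} C. Audiard, Small energy traveling waves for the Euler-Korteweg system, arXiv:1612.02302.
\bibitem{Aud2} C. Audiard, On the time of existence of solutions of the Euler-Korteweg system, arXiv:1906.01385.
\bibitem{AH} C. Audiard, B. Haspot, Global well-posedness of the Euler-Korteweg system for small irrotational data, \emph{Comm. Math. Phys.} 351 (2017).
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, On the well-posedness for the Euler-Korteweg model in several space dimensions, \emph{Indiana Univ. Math. J.} 56 (2007).
\bibitem{Bou} J. Bourgain, Problems in Hamiltonian PDE's, \emph{Geom. Funct. Anal.}, special volume (2000).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).
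\bibitem{FP} J. R. Fontana, R. H. Pantell, A high-energy, laser accelerator for electrons using the inverse Cherenkov effect, \emph{J. Appl. Phys.} 54 (1983).
\bibitem{GG} P. G\'erard, S. Grellier, The cubic Szeg\H o equation and Hankel operators, \emph{Ast\'erisque} 389 (2017).
\bibitem{GMS} P. Germain, N. Masmoudi, J. Shatah, Global solutions for 3D quadratic Schr\"odinger equations, \emph{Int. Math. Res. Not.} (2009).
\bibitem{GHN} Z. Guo, Z. Hani, K. Nakanishi, Scattering for the 3D Gross-Pitaevskii equation, \emph{Comm. Math. Phys.} 359 (2018).
\bibitem{GNT1} S. Gustafson, K. Nakanishi, T.-P. Tsai, Scattering for the Gross-Pitaevskii equation, \emph{Math. Res. Lett.} 13 (2006).
\bibitem{GNT2} S. Gustafson, K. Nakanishi, T.-P. Tsai, Scattering theory for the Gross-Pitaevskii equation in three dimensions, \emph{Commun. Contemp. Math.} 11 (2009).
\bibitem{Hani} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 211 (2014).
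\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov, N. Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, \emph{Forum Math. Pi} 3 (2015).
\bibitem{IP} A. D. Ionescu, B. Pausader, Global solutions of quasilinear systems of Klein-Gordon equations in 3D, \emph{J. Eur. Math. Soc.} 16 (2014).
\bibitem{KTY} H. Kurabe, R. Takada, T. Yoshizawa, Lower bounds for the lifespan of solutions to the Euler-Korteweg equations, arXiv:2609.21244.
\bibitem{MM} A. Maspero, F. Murgante, One dimensional energy cascades in a fractional quasilinear NLS, preprint (2024).
\bibitem{Ral} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in partial differential equations}, MAA Stud. Math. 23 (1982).
\bibitem{Song} Z. Song, Global existence of Euler-Korteweg equations with the non-monotone pressure, arXiv:2307.06511.
\end{thebibliography}
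\end{document}
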